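\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\G}{\Gamma}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Levi-flat germs and holomorphic webs]{Levi-flat germs and holomorphic webs:\\ a short proof of the extension theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Shafikov and Sukhov that, near a singular point, the Levi foliation of a real analytic Levi-flat hypersurface extends to a $d$-web with a multiple-valued meromorphic first integral. The point need not be nondicritical, and the hypersurface need not be algebraic.
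\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the extension of the Levi foliation across the singularities of a Levi-flat hypersurface. Let $\G$ be a {\it real analytic hypersurface} in a domain $\Omega\subset\C^n$, that is, a closed real analytic subset of dimension $2n-1$. Write $\G^*$ for the set of points near which $\G$ is a real analytic submanifold of this dimension. One calls $\G$ {\it Levi-flat} if the Levi form of $\G^*$ vanishes. Then $\G^*$ carries the {\it Levi foliation} $\mathcal L$ by complex hypersurfaces.

Brunella~\cite{Bru1} observed that near a singular point $\mathcal L$ may extend to the ambient space only as a web, and not as a foliation. Shafikov and Sukhov~\cite[Theorem~1.1]{SS} proved that a web extension exists, and has a multiple-valued meromorphic first integral, if $\G$ is irreducible and either
\begin{itemize}
\item[(a)] the point is nondicritical, i.e., only finitely many leaves of $\mathcal L$ contain it in their closure, or
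\item[(b)] $\G$ is real algebraic.
\end{itemize}
We prove their theorem by an argument that uses none of these assumptions.

\begin{theorem}\label{t.1}
Let $\G$ be a real analytic Levi-flat hypersurface in a domain $\Omega\subset\C^n$, $n\ge2$, and let $0\in\overline{\G^*}$. Then in some neighbourhood $U$ of the origin the Levi foliation extends to a singular holomorphic $d$-web $\mathcal W$, and $\mathcal W$ has a $d$-valued meromorphic first integral in $U$.
\end{theorem}

The definitions are recalled in Section~\ref{s.webs}. To our knowledge, the statement is new when neither (a) nor (b) holds; see \cite{Su,SF} for accounts of the problem.

The proof in \cite{SS} finds a complex line whose Segre varieties contain all the leaves of $\mathcal L$, and then eliminates the parameter to obtain a system of differential equations. In case (a) it requires the Segre variety of the origin to be a hypersurface. That nondicriticality implies this is a separate theorem, proved later by Pinchuk, Shafikov and Sukhov~\cite{PSS}. Case (b) has its own argument, based on Bezout's theorem.

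We do not follow individual leaves, and we do not need the result of \cite{PSS}. We solve the complexified equation $F(z,w)=0$ of $\G$ for $w_n$ as a Puiseux series, with $z$ as a parameter. The first coefficient of the series that depends on $z$ is a root of a polynomial whose coefficients are holomorphic in a full neighbourhood of the origin. Its level sets form a web, and the identity theorem shows that this web extends $\mathcal L$.

Several ingredients come from earlier work. The lift to the projectivized cotangent bundle was used in \cite{Bru1}. When the relevant coefficient is the constant term, our polynomial is the one obtained in \cite{SS} by slicing with a line. Cerveau and Lins Neto~\cite{CLN} proved that a holomorphic \emph{foliation} tangent to $\G$ has a meromorphic first integral, treating the dicritical case by power series, and Brunella~\cite{Bru2} gave a geometric proof. The idea of looking for a first integral in the complexification comes from these two papers. Puiseux expansion with parameters is classical.

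\section{Background: Levi-flat hypersurfaces and analytic sets}

\subsection{Levi-flat hypersurfaces}\label{s.levi}
By Cartan's normal form~\cite{Ca}, near each $q\in\G^*$ there is a holomorphic function $f_q$ with $df_q\neq0$ such that $\G=\{{\rm Re}\,f_q=0\}$. The leaves of $\mathcal L$ are level sets of $f_q$. Put $\bar f_q(w)=\overline{f_q(\bar w)}$, and let $Y_q$ be the germ at $(q,\bar q)$ of the smooth complex hypersurface
$$
\{(z,w)\in\C^n\times\C^n: f_q(z)+\bar f_q(w)=0\}.
$$

Near the origin write $\G=\{\rho(z,\bar z)=0\}$, where $\rho(z,w)\not\equiv0$ is holomorphic. For $q\in\G^*$ close to $0$, the function $\rho$ vanishes on $Y_q$, because the points $(z,\bar z)$, $z\in\G$, form a maximal totally real submanifold of $Y_q$. Since $Y_q$ is irreducible, some irreducible factor $F$ of the germ of $\rho$ at $0\in\C^{2n}$ vanishes on $Y_q$. Thus, near the origin, $\G^*$ is the union of the finitely many sets
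$$
\G_F=\{q\in\G^*: F|_{Y_q}=0\}.
$$
After shrinking the neighbourhood, only the factors with $0\in\overline{\G_F}$ contribute.

\subsection{Analytic sets}
Besides the Weierstrass preparation theorem and the decomposition into irreducible components, we use three textbook facts (see \cite{Ch,GR}). The complement of a proper analytic subset of an irreducible analytic set is connected and dense. The image of an analytic set under a proper holomorphic map is analytic (Remmert's theorem). The normalization of a pure-dimensional analytic set maps finitely onto it, biholomorphically over the regular part, and is smooth outside a subset of codimension at least two.

\section{Singular webs}\label{s.webs}

\subsection{Webs and first integrals}
We use the definitions of \cite{SS}. For a domain $U\subset\C^n$, the points of $\PP T^*U=U\times\PP^{n-1}$ are written $(z,[\xi])$, where $\xi$ is a nonzero covector. The contact form $\eta=\sum\xi_j\,dz_j$ is defined up to a nonvanishing factor. A {\it singular holomorphic $d$-web} $\mathcal W$ in $U$ is given by an analytic set $W\subset\PP T^*U$ of pure dimension $n$ such that
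\begin{itemize}
\item[(i)] each irreducible component of $W$ has $n$-dimensional projection to $U$;
\item[(ii)] over a generic point of $U$, the set $W$ is an unramified $d$-sheeted covering;
\item[(iii)] $\eta$ is Frobenius integrable on the regular part of $W$.
\end{itemize}
The leaves of $\mathcal W$ are the projections of the leaves of $\eta|_W=0$. Accordingly, a complex hypersurface $S$ is {\it invariant}, or consists of leaves, if $(z,[\xi])\in W$ whenever $z$ is a smooth point of $S$ and $\ker\xi=T_zS$. In other words, $S$ solves the first order system defined by $W$, which is the property verified in \cite{SS}. The web {\it extends} $\mathcal L$ if the leaves of $\mathcal L$ in $U$ are invariant.

A {\it $d$-valued meromorphic first integral} of $\mathcal W$ is an analytic set $Z\subset U\times\PP^1$ whose projection to $U$ is surjective and generically $d$-to-one, and all of whose level sets $\{z:(z,t)\in Z\}$, $t\in\PP^1$, are invariant.

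\subsection{The web of an algebroid function}
Let $B\subset V$ be balls in $\C^n$. A function $c\in\OO(B)$ is {\it algebroid on $V$} if $P(z,c(z))\equiv0$ for some nonzero polynomial $P\in\OO(V)[t]$. The next proposition makes precise the fact that the level sets of the branches of $c$ form a web. Its first step serves only to make the number of values of the first integral exactly $d$.

\begin{prop}\label{p.web}
Let $c\in\OO(B)$ be nonconstant and algebroid on $V$. Then there are a $d$-web $W$ in $V$ and a $d$-valued meromorphic first integral $Z$ of it such that $(z,[dc(z)])\in W$ whenever $dc(z)\ne0$. Over any smaller ball, each irreducible component of $W$ has as a first integral a component of $Z$ with the same number of sheets.
\end{prop}

\begin{proof}
{\it Step 1.} Let $K$ be the quotient field of $\OO(V)$, viewed as a field of meromorphic functions on $B$. We may assume that $\partial_nc\not\equiv0$. Put $p_j=\partial_jc/\partial_nc$ and $L=K(p_1,\dots,p_{n-1})$. If $a$ is algebraic over $K$, then differentiating its minimal equation gives $\partial_ja\in K(a)$. Hence $L\subset K(c)$, and the derivations $D_j=\partial_j-p_j\partial_n$ preserve $L$.

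Apply $D_j$ to the monic minimal equation of $c$ over $L$. Since $D_jc=0$, the result is an equation of lower degree, so $D_j$ annihilates all the coefficients. As $c$ is nonconstant, so is one of these coefficients, say $a\in L$. Then $da$ is proportional to $dc$, so $a$ has the same slopes $p_j$, and $K(a)=L$. Replacing $c$ by $a$, we may assume that $K(c)=L$. (We shrink $B$ to avoid the poles of $a$; by the identity theorem this does not affect the conclusion.)

{\it Step 2.} Let $P\in\OO(V)[t]$ be the minimal polynomial of $c$ over $K$ with denominators cleared, and let $d$ be its degree. Neither $P_t(z,c)$ nor $P_{z_n}(z,c)=-P_t(z,c)\,\partial_nc$ is zero, so $P$ is coprime to $P_tP_{z_n}$. Therefore, outside a proper analytic set $E\subset V$, the polynomial $P$ has $d$ distinct roots $c_1,\dots,c_d$. They are locally holomorphic, with $\partial_nc_i\neq0$ and $[dc_i]=[d_zP(z,c_i)]$. By Step~1, $c$ is a polynomial over $K$ in its slopes, and the same relation holds for every root of $P$. So, after enlarging $E$, the directions $[dc_i(z)]$ are pairwise distinct.

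Let $T$ be the closure in $V\times\PP^1\times\PP^{n-1}$ of the set of points $(z,c_i(z),[dc_i(z)])$, $z\notin E$. It is analytic: with $P$ homogenized in $t$, it is the union of those components of $\{P=0,\ \xi\wedge d_zP=0\}$ that do not lie over $E$. By Remmert's theorem, its projections $Z\subset V\times\PP^1$ and $W\subset V\times\PP^{n-1}$ are analytic. Each is the closure of an unramified $d$-sheeted covering of $V\setminus E$. On the $i$-th sheet $\eta$ is a multiple of $dc_i$, hence integrable. Thus $W$ is a $d$-web, and it contains the graph of $[dc]$.

{\it Step 3.} Let $S$ be an irreducible component of the level set of $Z$ at $t_0\in\PP^1$. Since $t$ is nonconstant on each component of $Z$, the set $S$ is a hypersurface. It is the image of a component $\hat S$ of $\{t=t_0\}$ in the normalization of $T$. Near a generic point of $\hat S$ the normalization is smooth, and a coordinate on $\PP^1$ centred at $t_0$ pulls back to $u^m$, where $du\ne0$ and $\hat S=\{u=0\}$. Over $V\setminus E$ we have $\eta\wedge dt=0$, so $\eta\wedge du=0$ by continuity. Hence $\eta$ vanishes on $\hat S$, which means that the tangent hyperplane at a generic point of $S$ belongs to $W$. As $W$ is closed, $S$ is invariant.

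Finally, these arguments apply separately to each irreducible component of $T$ over a smaller ball. This gives the last assertion.
\end{proof}

\section{Proof of Theorem~\ref{t.1}}

Fix an irreducible factor $F$ of $\rho$ with $0\in\overline{\G_F}$, and write $w=(w',w_n)$. One of the following holds.
\begin{itemize}
\item[(I)] $F(0,w)\not\equiv0$. After a unitary change of coordinates and multiplication by a unit, we may then assume that $F$ is a Weierstrass polynomial in $w_n$.
\item[(II)] $F(0,w)\equiv0$.
\end{itemize}
The two cases are treated together.

\subsection{The tangent map on the complexification}
Choose a ball $V$ centred at $0$ such that $F$ is holomorphic on $V\times V$. Since the germ of $F$ is irreducible, exactly one irreducible component $X$ of $\{F=0\}\subset V\times V$ contains the origin, and $dF$ does not vanish identically on $X$. Choose a concentric ball $U\subset V$ such that all zeros of $F$ in $U\times U$ lie on $X$. Set
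$$
X^\circ=\{(z,w)\in X: d_zF\ne0,\ d_wF\neq0\},
$$
and define a holomorphic map
$$
g:X^\circ\to\PP T^*V,\qquad g(z,w)=(z,[d_zF(z,w)]).
$$

Let $q\in\G_F\cap U$, so that $Y_q\subset X$. On a dense open subset of $Y_q$ we have $dF\neq0$. There $X$ coincides locally with $Y_q$, and $dF$ is a nonzero multiple of $df_q(z)+d\bar f_q(w)$. So this subset is open in $X^\circ$, and on it
\begin{equation}\label{e.levi}
g(z,w)=(z,[df_q(z)]).
\end{equation}
In particular $X^\circ$ is nonempty. Being the complement of a proper analytic subset of $X$, it is a connected manifold.

The involution $(z,w)\mapsto(\bar w,\bar z)$ preserves $Y_q$, and hence the irreducible set $X$. Therefore
\begin{equation}\label{e.sym}
F(z,0)\equiv0\quad\text{in case (II)}.
\end{equation}

\begin{lemma}\label{l.z}
Locally on $X^\circ$, the map $g$ depends only on $z$.
\end{lemma}

\begin{proof}
The projection $X^\circ\ni(z,w)\mapsto z$ is a submersion, because $d_wF\neq0$. By \eqref{e.levi}, the derivative of $g$ along its fibres vanishes on a nonempty open set. This derivative is holomorphic and $X^\circ$ is connected, so it vanishes everywhere.
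\end{proof}

\subsection{A first integral from a Puiseux series}
The following is the main step.

\begin{prop}\label{p.main}
There are a ball $B\subset U$, a nonconstant function $c\in\OO(B)$ algebroid on $V$, and a nonempty open subset of $X^\circ$ on which $g(z,w)=(z,[dc(z)])$.
\end{prop}

\begin{proof}
{\it The series.} Choose $z^0\in U$ such that $F(z^0,0)=0$ and $F(z^0,0',w_n)\not\equiv0$. In case (I) take $z^0=0$. In case (II), by \eqref{e.sym}, any $z^0$ with $F(z^0,\cdot)\not\equiv0$ will do after a unitary change of coordinates.

By the Weierstrass preparation theorem, near $(z^0,0)$ the set $X$ is a finite branched covering of a neighbourhood of $(z^0,0')$ in the $(z,w')$-space. The branch locus and the image of $X\setminus X^\circ$ lie in the zero set of a holomorphic function $\Delta(z,w')\not\equiv0$. Choose $v\in\C^{n-1}$ with $\Delta(z,sv)\not\equiv0$, and write $\Delta(z,sv)=s^l\delta(z,s)$ with $\delta(z,0)\not\equiv0$. Then there are a ball $B$ near $z^0$ and $\varepsilon>0$ such that $\Delta(z,sv)\neq0$ on $B\times\{0<|s|<\varepsilon\}$.

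Over this set, whose fundamental group is $\mathbb Z$, the small roots $w_n$ of $F(z,sv,w_n)=0$ form a finite unramified covering. After $s$ is replaced by a suitable power $s^r$, they become single-valued bounded holomorphic functions of $(z,s)$, and so they extend across $s=0$. Let
$$
y(z,s)=\sum_{j\ge0}c_j(z)s^j,\qquad c_j\in\OO(B),
$$
be one of them. In case (II) the product of all the roots vanishes at $s=0$ by \eqref{e.sym}, so we can and do choose $y$ with $c_0\equiv0$. By construction,
$$
\gamma(z,s):=(z,s^rv,y(z,s))\in X^\circ\quad\text{for } z\in B \text{ and small } s\neq0 .
$$

{\it The coefficient.} Differentiating $F\circ\gamma=0$ in $z$ gives $d_zF+F_{w_n}d_zy=0$. For $s\ne0$ we have $d_zF\ne0$ at $\gamma(z,s)$, and therefore
$$
F_{w_n}(\gamma(z,s))\neq0,\qquad d_zy(z,s)\neq0,\qquad g(\gamma(z,s))=(z,[d_zy(z,s)]).
$$
In particular, some $c_j$ is nonconstant. Let $c=c_k$ be the first one. Then $d_zy=s^k(dc+O(s))$. By Lemma~\ref{l.z}, $g(\gamma(z,s))$ does not depend on $s$, since a punctured disc is connected. Letting $s\to0$, we obtain
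$$
g(\gamma(z,s))=(z,[dc(z)])\quad\text{whenever } dc(z)\neq0,\ s\ne0.
$$
By Lemma~\ref{l.z} again, $g(z,w)=(z,[dc(z)])$ on a neighbourhood in $X^\circ$ of any such point $\gamma(z,s)$.

{\it The equation.} The polynomial $\varphi(s)=\sum_{j<k}c_js^j$ has constant coefficients. Expand
\begin{equation}\label{e.P}
F\bigl(z,\,s^rv,\,\varphi(s)+ts^k\bigr)=\sum_{j\ge0}P_j(z,t)\,s^j .
\end{equation}
Every $P_j$ belongs to $\OO(V)[t]$. In case (I) this holds because $F$ is a polynomial in $w_n$. In case (II) we have $k\ge1$ and $\varphi(0)=0$, so only finitely many terms of the Taylor series of $F$ in $w$ contribute to each power of $s$.

The series \eqref{e.P} is not zero, since $F_{w_n}\circ\gamma\not\equiv0$. Let $P_m$ be its first nonzero coefficient. The substitution $t=c(z)+c_{k+1}(z)s+\cdots$ turns the left-hand side into $F\circ\gamma=0$, and the coefficient of $s^m$ gives $P_m(z,c(z))=0$. Thus $c$ is algebroid on $V$.
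\end{proof}

\subsection{Extension of the Levi foliation}
Let $W_F$ and $Z_F$ be the web and the first integral in $V$ that Proposition~\ref{p.web} associates with $c$. By Proposition~\ref{p.main}, the analytic subset $g^{-1}(W_F)$ of the connected manifold $X^\circ$ has an interior point. Hence $g(X^\circ)\subset W_F$. Now let $q\in\G_F\cap U$. Since $Y_q$ projects onto a neighbourhood of $q$ and $W_F$ is closed, \eqref{e.levi} shows that $W_F$ contains the germ
$$
\Lambda_q=\{(z,[df_q(z)]): z\text{ near }q\}.
$$

Do this for each of the finitely many factors $F$, and take $U$ small enough to serve for all of them. Then every $\Lambda_q$, $q\in\G^*\cap U$, lies in an irreducible component of some $W_F$ over $U$. Let $W$ be the union of the distinct components that occur. It defines a $d$-web $\mathcal W$ in $U$ for some $d\geq1$. The leaves of $\mathcal L$ are locally level sets of the functions $f_q$, so $\mathcal W$ extends $\mathcal L$.

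For each component of $W$ choose one corresponding component of a set $Z_F$, as in Proposition~\ref{p.web}. The chosen components are distinct, because a first integral determines its web. Their union is a $d$-valued meromorphic first integral of $\mathcal W$. Theorem~\ref{t.1} is proved. \qed

\section{Examples and Remarks}

\begin{ex}
For the cone ${\rm Re}\,(z_1^2+\dots+z_n^2)=0$ we have $F=\sum z_j^2+\sum w_j^2$, which is case (I). Here $k=0$ and $c=(-\sum z_j^2)^{1/2}$. Step~1 of Proposition~\ref{p.web} replaces $c$ by the single-valued first integral $\sum z_j^2$, and $d=1$. $\diamond$
\end{ex}

\begin{ex}
The hypersurface ${\rm Im}\,\bigl((z_2-z_1^2)\bar z_1^3\bigr)=0$ in $\C^2$ is dicritical at the origin. Here $F=(z_2-z_1^2)w_1^3-(w_2-w_1^2)z_1^3$, which is case (II). Putting $w_1=s$ gives
$$
y=s^2+\frac{z_2-z_1^2}{z_1^3}\,s^3,\qquad F(z,s,s^2+ts^3)=s^3(z_2-z_1^2-tz_1^3).
$$
The leading coefficient of $y$ is constant, and the first integral is the next one. $\diamond$
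\end{ex}

\begin{rem}
Suppose that another web $W'$ extends $\mathcal L$ in $U$. Then $W'$ contains a real hypersurface of each $\Lambda_q$, hence all of $\Lambda_q$, and so $W\subset W'$. Thus $\mathcal W$ is the smallest extension, and every irreducible germ of a web that extends $\mathcal L$ has a multiple-valued meromorphic first integral. For $d=1$ this recovers the theorem of Cerveau and Lins Neto~\cite{CLN}.
\end{rem}

\end{document}
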